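\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Hn}[1]{(\mathrm{H}_{#1})}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Rips}{Rips}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Wreath products of type $\F_n$]
{Wreath products of type $\F_n$ and finiteness properties of stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ and every nontrivial group $W$, we determine when a
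permutational wreath product $W\wr_XG$ is of type $\F_n$. The
conditions are that $W$ and $G$ be of type $\F_n$, that the
stabilizers of $k$-tuples be of type $\FP_{n-k}$, and that $G$ have
finitely many orbits on $X^n$. The case $n=2$ is a theorem of
Cornulier; for $n\ge3$ the criterion was known for infinite $W$. We
also prove it for type $\FP_n$ over any commutative ring and for
graph-wreath products, which settles a problem and a conjecture of
Kropholler and Martino.

We then show that the same conditions characterize the twisted
Brin--Thompson groups of type $\F_n$, and that they never force the
stabilizers to be finitely presented. Thus the ``if'' half of a
conjecture of Belk and Zaremsky is true, while its ``only if'' half is
false for every $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Consider two groups $W$, $G$ and a $G$-set $X$. The
\emph{permutational wreath product} $W\wr_XG$ is the group
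$W^{(X)}\rtimes G$, where $W^{(X)}$ consists of the finitely supported
maps $X\to W$ and $G$ shifts the argument. A group is of \emph{type
$\F_n$} if it has a classifying space with finite $n$-skeleton.
Throughout, $R$ is a nonzero commutative ring. A group $\Gamma$ is of
\emph{type $\FP_n(R)$} if the trivial $R\Gamma$-module $R$ has a
projective resolution which is finitely generated in degrees $\le n$.
We omit $R$ when $R=\Z$.

Cornulier \cite[Theorem 1.1]{Cor} determined when $W\wr_XG$ is
finitely presented, that is, of type $\F_2$. We solve the same problem
in every dimension.

\begin{thm}\label{thm:main}
Let $W\neq\{1\}$, $X\neq\emptyset$ and $n\ge1$. Then $W\wr_XG$ is of
type $\F_n$ if and only if
\begin{itemize}
\item[(i)] $W$ and $G$ are of type $\F_n$,
\item[(ii)] for $1\le k<n$, the stabilizer in $G$ of each point of
$X^k$ is of type $\FP_{n-k}$, and
\item[(iii)] $G$ has finitely many orbits on $X^n$.
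\end{itemize}
The same holds with $\FP_n(R)$ and $\FP_{n-k}(R)$ in place of $\F_n$
and $\FP_{n-k}$.
\end{thm}

Since $\FP_1$ means finitely generated, the case $n=2$ is Cornulier's
theorem. Over $\Z$, Bartholdi, Cornulier and Kochloukova \cite{BCK}
proved that the conditions are sufficient, and that they are necessary
if $n=2$ or if $W$ has infinite abelianization. Fournier-Facio,
Kropholler, Lyman and Zaremsky \cite[Appendix A]{FKLZ} extended
necessity to all infinite $W$ by means of quasi-retractions. In higher
dimensions both arguments pass through $\Z\wr_XG$, and they leave open
the case of a finite group $W$, even of order two. Our proof treats
all $W$ at once. We show that if $W\wr_XG$ is of type $\FP_n(R)$, then
$W\wr_{X-\{x\}}G_x$ is of type $\FP_{n-1}(R)$. The reason is that this
subgroup is the coarse intersection of the two regions where the
coordinate at $x$ takes two prescribed values.

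The proof applies to the graph-wreath products of Kropholler and
Martino \cite{KM}; see Theorem \ref{thm:graph}. For these groups they
proved sufficiency for $\F_n$, conjectured it for $\FP_n$, and left
open the problem of finding necessary and sufficient conditions. They
suggested that, for some $W$ with finite abelianization, conditions on
stabilizers over finite fields might be enough. Theorem
\ref{thm:graph} proves their conjecture and shows that the conditions
over $\Z$ are always needed.

\medskip

Condition (ii) is homological, although type $\F_n$ is homotopical.
This cannot be avoided: Theorem \ref{thm:main} becomes false, for
every $n\ge3$, if $\FP_{n-k}$ is replaced by $\F_{n-k}$.

\begin{thm}\label{thm:example}
There is a group $G$ of type $\F_\infty$ acting faithfully on a
countably infinite set $X$, and $k$-transitively for all $k$, such that
the stabilizers of finite subsets are of type $\FP_\infty$ and the
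stabilizers of points are not finitely presented.
\end{thm}

The construction relies on a finiteness criterion which also applies
to the twisted Brin--Thompson groups. These are simple groups $XV_G$,
attached by Belk and Zaremsky \cite{BZ} to faithful $G$-sets $X$ (see
Example \ref{exe:tbt}). They turn out to obey the same law as wreath
products.

\begin{thm}\label{thm:tbt}
Let $G$ act faithfully on a nonempty countable set $X$, and let
$n\ge1$. Then $XV_G$ is of type $\F_n$ if and only if $G$ is of type
$\F_n$ and conditions \textup{(ii)} and \textup{(iii)} of Theorem
\ref{thm:main} hold. The same holds with $\FP_n(R)$ and
$\FP_{n-k}(R)$ in place of $\F_n$ and $\FP_{n-k}$.
\end{thm}

Conjecture H of \cite{BZ} is the first assertion, with $\F_{n-k}$ in
(ii). It was known for $n=1$ \cite{BZ} and $n=2$ \cite{Zar}, and is
listed as open for the other finite $n$ in \cite[\S1.2]{FWZ}. Theorem
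\ref{thm:tbt} proves its ``if'' half for all $n$. Together with Theorem
\ref{thm:example}, it disproves the ``only if'' half for all $n\ge3$.
That half is asserted in \cite[Remark 2.8]{Zar}, and its analogues for
wreath products and for $n=\infty$ are asserted in \cite[\S1.2]{FWZ}.
These assertions go back to \cite[Theorem B]{BCK}, which only gives
stabilizers of type $\FP_{n-k}$, and they should be amended
accordingly. The cases $n\le2$ are not affected.

Section \ref{sec:wreath} contains the proof of Theorem \ref{thm:main},
and Section \ref{sec:thompson} those of Theorems \ref{thm:example} and
\ref{thm:tbt}. A homological lemma used in both sections is proved in
the appendix.

\section{Wreath products of type $\F_n$}\label{sec:wreath}

\subsection{Graph-wreath products}

Homology is taken with coefficients in $R$, and a poset is identified
with its order complex. We use the following standard facts without
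comment; see \cite{Bie,Bro}. For modules, type $\FP_n$ passes to direct
summands, is preserved by induction, and can be checked on a subgroup
of finite index. If $M$ and $M'$ are $R$-free and of type $\FP_n$ over
$R\Gamma$ and $R\Gamma'$, then $M\otimes_RM'$ is of type $\FP_n$ over
$R[\Gamma\times\Gamma']$. For groups, $\FP_1(R)$ means finitely
generated, and for $n\ge2$ type $\F_n$ means finitely presented and of
type $\FP_n$. Both $\F_n$ and $\FP_n(R)$ are stable under retracts,
extensions and ascending HNN extensions.

Let $X$ be a simple graph, identified with its vertex set, on which $G$
acts by automorphisms. The \emph{graph product} $N$ is the free product
of copies $W_x$ of $W$, for $x\in X$, modulo the relations
$[W_x,W_y]=1$ for adjacent $x,y$. We write $w_x\in W_x$ for the copy of
$w\in W$. The \emph{graph-wreath product} is
\[
W\wr_XG=N\rtimes G,\qquad gw_xg^{-1}=w_{gx}.
\]
A $G$-set is always regarded as a complete graph, so this extends the
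previous notation.

For $Y\subset X$, let $N_Y$ be the subgroup generated by the $W_y$ with
$y\in Y$. Killing the other factors defines a retraction
$\rho_Y:N\to N_Y$, and $N_Y$ is the graph product over the subgraph
induced on $Y$. We abbreviate $\rho_{\{x\}}$ to $\rho_x$. A
\emph{$k$-clique} is a set $\sigma$ of $k\ge0$ pairwise adjacent
vertices. We denote by $G_\sigma$ its pointwise stabilizer, which has
finite index in its setwise stabilizer.

\begin{defn}
The pair $(G,X)$ satisfies $\Hn{n}$ \emph{over $R$} if, for
$0\le k\le n$, there are finitely many $G$-orbits of $k$-cliques, and
$G_\sigma$ is of type $\FP_{n-k}(R)$ for every $k$-clique $\sigma$.
\end{defn}

For $k=0$ this says that $G$ is of type $\FP_n(R)$. If $X$ is a
complete graph, the conditions for $k\ge1$ amount to (ii) and (iii).
So Theorem \ref{thm:main} is a special case of the following.

\begin{thm}\label{thm:graph}
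Let $W\neq\{1\}$, let $X$ be a nonempty $G$-graph, and let $n\ge1$.
\begin{itemize}
\item[(1)] $W\wr_XG$ is of type $\FP_n(R)$ if and only if $W$ is of
type $\FP_n(R)$ and $(G,X)$ satisfies $\Hn{n}$ over $R$.
\item[(2)] $W\wr_XG$ is of type $\F_n$ if and only if $W$ and $G$ are
of type $\F_n$ and $(G,X)$ satisfies $\Hn{n}$ over $\Z$.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{thm:graph}}

Set $\Gamma=W\wr_XG$. We start with finite generation, which is well
known \cite{Cor,KM}.

\begin{lem}\label{lem:fg}
Suppose that $W\ne\{1\}$, $X\ne\emptyset$ and $\Gamma$ is finitely
generated. Then $W$ and $G$ are finitely generated, and $G$ has
finitely many orbits of vertices.
\end{lem}

\begin{proof}
The group $G$ is a quotient of $\Gamma$. A finite generating set of
$\Gamma$ involves only a finitely generated subgroup $W'$ of $W$ and a
finite union $Y$ of orbits. Hence $N$ is generated by the $W'_y$ with
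$y\in Y$. Applying $\rho_x$ for each $x\in X$ gives $Y=X$ and $W'=W$.
\end{proof}

Next comes sufficiency.

\begin{prop}\label{prop:suff}
Let $n\ge1$. If $W\ne\{1\}$ is of type $\FP_n(R)$ and $(G,X)$ satisfies
$\Hn{n}$ over $R$, then $\Gamma$ is of type $\FP_n(R)$.
\end{prop}

\begin{proof}
Let $\Delta$ be the poset of cosets $fN_\sigma$, where $f\in N$ and
$\sigma$ is a clique. If $X$ is finite, $\Delta$ is the standard
realization of a right-angled building, and is contractible
\cite{Dav}. In general $\Delta$ is the directed union of the
corresponding posets for finite induced subgraphs, so it is again
contractible. The group $\Gamma$ acts on it, $N$ by left multiplication
and $G$ by conjugation.

Let $\Delta_k$ be the subposet where $|\sigma|\le k$, and let $\sigma$
be a $k$-clique. The cosets strictly contained in $N_\sigma=W^\sigma$
correspond to the maps from nonempty subsets of $\sigma$ to $W$. They
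form the barycentric subdivision of the join of $k$ copies of the
discrete set $W$. The reduced homology of this join is concentrated in
degree $k-1$, where it equals $I^{\otimes k}$, with $I$ the
augmentation ideal of $RW$. So $H_*(\Delta_k,\Delta_{k-1})$ is
concentrated in degree $k$. There it is the direct sum, over orbits of
$k$-cliques $\sigma$, of the modules induced from $I^{\otimes k}$,
viewed as a module over the stabilizer of the vertex $N_\sigma$.

This stabilizer contains $W^\sigma\times G_\sigma$ with finite index,
and $G_\sigma$ acts trivially on the join. The module $I$ is $R$-free
and of type $\FP_{n-1}$, and $G_\sigma$ is of type $\FP_{n-k}(R)$.
Hence $H_k(\Delta_k,\Delta_{k-1})$ is of type $\FP_{n-k}$ for
$1\le k\le n$. The same holds for $k=0$, where the module is
$R[\Gamma/G]$. Now apply Lemma \ref{lem:filtration}.
\end{proof}

For the converse we need some coarse geometry. The \emph{Rips complex}
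$\Rips_rZ$ of a metric space $Z$ has as simplices the nonempty finite
subsets of diameter at most $r$. A direct system of modules $(M_r)$ is
\emph{essentially zero} if for each $r$ there is $s\ge r$ such that
$M_r\to M_s$ is zero. We say that a nonempty metric space $Z$ is of
\emph{type $\FP_n(R)$} if $(\widetilde H_i(\Rips_rZ))_r$ is essentially
zero for $0\le i<n$.

\begin{lem}\label{lem:coarse}
\leavevmode
\begin{itemize}
\item[(1)] A subgroup of a finitely generated group is of type
$\FP_n(R)$ as a group if and only if it is so for the restriction of
the word metric.
\item[(2)] If $Z$ is of type $\FP_n(R)$ and there is a Lipschitz
retraction of $Z$ onto a subset $C$, then $C$ is of type $\FP_n(R)$.
\item[(3)] Let $(Y_r)_{r\ge r_0}$ be an increasing family of subsets of
$Z$. Suppose that each $Y_r$ contains a given set $C\neq\emptyset$ and
lies within finite distance of it. Then
$(\widetilde H_i(\Rips_rY_r))_r$ is essentially zero if and only if
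$(\widetilde H_i(\Rips_rC))_r$ is.
\end{itemize}
\end{lem}

\begin{proof}
(1) The subgroup acts on each of its Rips complexes with finite
stabilizers and finitely many orbits of simplices, and their union is
contractible. So this is Brown's criterion \cite[Theorem 2.2]{Bro},
with coefficients in $R$.

(2) If the retraction is $\lambda$-Lipschitz with $\lambda\ge1$, then
for $s\ge r$ the inclusion $\Rips_rC\to\Rips_{\lambda s}C$ factors
through $\Rips_rZ\to\Rips_sZ$.

(3) Given $r$, choose a retraction $p:Y_r\to C$ moving points by at
most some $e<\infty$, and put $s=r+2e$. Consider
\[
\Rips_rC\longrightarrow\Rips_rY_r\stackrel{p}{\longrightarrow}
\Rips_sC\longrightarrow\Rips_sY_s .
\]
The first two maps compose to the inclusion, and the last two compose
to a map contiguous to the inclusion. The assertion follows.
\end{proof}

The next lemma is a coarse Mayer--Vietoris argument, in the spirit of
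\cite{HRY}. For $A\subset Z$, let $A_r$ be the closed $r$-neighbourhood
of $A$ in $Z$.

\begin{lem}\label{lem:MV}
Let $Z=A\cup B$ and $\emptyset\ne C\subset A$. Suppose that
$C\subset B_r$ for some $r$, and that $A\cap B_r$ lies within finite
distance of $C$ for every $r$. If $Z$, $A$ and $B$ are of type
$\FP_n(R)$, with $n\ge1$, then $C$ is of type $\FP_{n-1}(R)$.
\end{lem}

\begin{proof}
The set $A_r\cap B_r$ lies within distance $r+1$ of $A\cap B_{2r+1}$,
hence within finite distance of $C$, and it contains $C$ for large $r$.
A simplex of $\Rips_rZ$ with a vertex in $A$ lies in $A_r$, and
similarly for $B$. So $\Rips_rZ=\Rips_rA_r\cup\Rips_rB_r$, and for
large $r$ we have exact sequences, natural in $r$,
\[
\widetilde H_{i+1}(\Rips_rZ)\to\widetilde H_i(\Rips_r(A_r\cap B_r))\to
\widetilde H_i(\Rips_rA_r)\oplus\widetilde H_i(\Rips_rB_r).
\]
Let $i<n-1$. The left-hand system is essentially zero by hypothesis,
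and the right-hand one by Lemma \ref{lem:coarse}(3). Given $r$, choose
$s$ such that the right-hand map from $r$ to $s$ vanishes, and then
$s'$ such that the left-hand map from $s$ to $s'$ vanishes. By
exactness, the middle map from $r$ to $s'$ vanishes. We conclude by
Lemma \ref{lem:coarse}(3) again.
\end{proof}

Here is the main step.

\begin{prop}\label{prop:link}
Suppose that $W\ne\{1\}$ and that $\Gamma$ is of type $\FP_n(R)$, with
$n\ge1$. Let $x\in X$, and let $L$ be the subgraph induced on the
neighbours of $x$. Then $W$ is of type $\FP_n(R)$, and $W\wr_LG_x$ is
of type $\FP_{n-1}(R)$.
\end{prop}

\begin{proof}
Fix $w\in W-\{1\}$. By Lemma \ref{lem:fg}, $\Gamma$ has a finite
symmetric generating set consisting of generators of $G$ and of
elements $t_y$. Here $t$ ranges over a finite symmetric generating set
of $W$ containing $w$, and $y$ over a set of orbit representatives
containing $x$. Give $\Gamma$ the corresponding left-invariant word
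metric. Put
\[
A=N_LG,\qquad B=w_xA,\qquad Z=A\cup B,\qquad C=N_LG_x=W\wr_LG_x .
\]
In general $A$, $B$ and $Z$ are only subsets of $\Gamma$. For $f\in N$
and $g\in G$, define
\begin{gather*}
\pi_W(fg)=\rho_x(f),\qquad \pi_A(fg)=\rho_L(f)g,\\
\pi_Z(fg)=\begin{cases}\rho_L(f)g&\text{if }\rho_x(f)=1,\\
w_x\rho_L(f)g&\text{otherwise.}\end{cases}
\end{gather*}
These maps retract $\Gamma$ onto $W_x$, $A$ and $Z$ respectively. To
see that they are $1$-Lipschitz, we multiply $fg$ on the right by a
generator. A generator $s\in G$ leaves $\pi_W$ unchanged, and
multiplies $\pi_A$ and $\pi_Z$ on the right by $s$. For a generator
$t_y$ we have $fg\,t_y=ft_{gy}\,g$, and there are three cases.
\begin{itemize}
\item If $gy\notin L\cup\{x\}$, none of the three values changes.
\item If $gy\in L$, then $\pi_W$ is unchanged, while $\pi_A$ and
$\pi_Z$ are multiplied on the right by $t_y$.
\item If $gy=x$, then $\pi_W$ is multiplied on the right by $t_x$, and
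$\pi_A$ is unchanged. As $W_x$ commutes with $N_L$, we have
$w_x\rho_L(f)g=\rho_L(f)g\,w_y$. So $\pi_Z$ is either unchanged or
multiplied on the right by $w_y^{\pm1}$.
\end{itemize}
By Lemma \ref{lem:coarse}, the group $W$ and the spaces $A$ and $Z$ are
of type $\FP_n(R)$. So is $B$, which is isometric to $A$.

It remains to check the hypotheses of Lemma \ref{lem:MV} on $C$. For
$c\in C$ we have $cw_x=w_xc\in B$, so $C\subset B_1$. Now let $fg\in A$
be at distance at most $r$ from $w_xf'g'\in B$, where $f,f'\in N_L$ and
$g,g'\in G$. Then
\[
(fg)^{-1}w_xf'g'=u\cdot g^{-1}g',\qquad\text{where }
u=g^{-1}(f^{-1}w_xf')g\in N,
\]
and $\rho_{g^{-1}x}(u)=w_{g^{-1}x}\neq1$. The ball of radius $r$ is
finite, so there are finitely many possibilities for $u$. For each of
them, $\rho_y(u)\ne1$ for only finitely many $y$. Hence $g^{-1}x$
belongs to a finite set $\{g_1^{-1}x,\dots,g_m^{-1}x\}$ depending only
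on $r$. If $g^{-1}x=g_j^{-1}x$, then $fgg_j^{-1}\in C$. Thus
$A\cap B_r$ lies within distance $\max_j|g_j|$ of $C$. By Lemmas
\ref{lem:MV} and \ref{lem:coarse}(1), the group $C$ is of type
$\FP_{n-1}(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
(1) In view of Propositions \ref{prop:suff} and \ref{prop:link}, we
only have to show that $\Hn{n}$ holds when $\Gamma$ is of type
$\FP_n(R)$. We do so by induction on $n\ge0$, for all pairs $(G,X)$,
allowing $X$ to be empty. Condition $\Hn{0}$ always holds. Let $n\ge1$.
The retract $G$ is of type $\FP_n(R)$, and it has finitely many orbits
of vertices by Lemma \ref{lem:fg}. Let $x$ and $L$ be as in Proposition
\ref{prop:link}. By induction, $(G_x,L)$ satisfies $\Hn{n-1}$. The
$k$-cliques containing $x$ are the sets $\sigma=\{x\}\cup\tau$ with
$\tau$ a $(k-1)$-clique of $L$. For $1\le k\le n$ they therefore fall
into finitely many $G_x$-orbits, and $G_\sigma=(G_x)_\tau$ is of type
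$\FP_{(n-1)-(k-1)}(R)$. This gives $\Hn{n}$.

(2) By (1) we may assume $n\ge2$, and only finite presentability is at
issue. If $\Gamma$ is finitely presented, then so is its retract $G$.
So is $W$, because $\pi_W$ makes it a quasi-retract of $\Gamma$, and
quasi-retracts inherit type $\F_2$ \cite{Alo}. For the converse we use
Cornulier's presentation, as in \cite{KM}. Let $x_1,\dots,x_m$
represent the orbits of vertices. The quotient of
$G*W_{x_1}*\dots*W_{x_m}$ by the relations $[G_{x_i},W_{x_i}]=1$ is
$(\ast_{x\in X}W_x)\rtimes G$. We obtain $\Gamma$ by imposing
$[W_x,W_y]=1$ for one edge $\{x,y\}$ in each orbit. By $\Hn{2}$, and
since $W$ is finitely generated, all this takes finitely many relators.
\end{proof}

\subsection{Applications}

The condition on $(G,X)$ in Theorem \ref{thm:graph} does not involve
$W$. This has the following immediate consequence.

\begin{cor}
Let $W\neq\{1\}$ and let $X$ be a nonempty $G$-graph. Then $W\wr_XG$ is
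of type $\F_n$ (resp.\ $\FP_n(R)$) if and only if both $W$ and
$\Z\wr_XG$ are. In particular, the right-angled Coxeter group and the
right-angled Artin group of $X$ have semidirect products with $G$ of
the same types $\F_n$ and $\FP_n(R)$.\qed
\end{cor}

\begin{cor}
Let $W\ne\{1\}$ be finite, and let $G$ act faithfully on a nonempty
countable set $X$. Then $W\wr_XG$ embeds in a simple group which is of
type $\F_n$ (resp.\ $\FP_n(R)$) for exactly the same $n$ (resp.\ $n$
and $R$) as $W\wr_XG$.
\end{cor}

\begin{proof}
The group $XV_G$ is simple \cite[Theorem 3.4]{BZ}. It contains
$V\wr_XG$, where Thompson's group $V$ acts on each coordinate, and $V$
contains every finite group. Now compare Theorems \ref{thm:main} and
\ref{thm:tbt}.
\end{proof}

\section{Twisted Brin--Thompson groups and related groups}
\label{sec:thompson}

\subsection{Definitions and examples}

We work in a setting which covers both $XV_G$ and the group of Theorem
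\ref{thm:example}. Let $X$ be a nonempty $G$-set and $D$ a finite set
with $d\ge2$ elements.

\begin{defn}
A \emph{splitting system} over $(G,X)$ is a nonempty set $\Omega$ with
a faithful action of $G$ and injections $h_{x,i}:\Omega\to\Omega$, for
$x\in X$ and $i\in D$, such that:
\begin{itemize}
\item[(a)] for each $x$, the $d$ sets $h_{x,i}\Omega$ partition
$\Omega$;
\item[(b)] $h_{x,i}$ commutes with $h_{y,j}$ whenever $x\ne y$;
\item[(c)] for all $g\in G$, $x\in X$ and $i\in D$, there is $j\in D$
with $gh_{x,i}\in h_{gx,j}G$.
\end{itemize}
\end{defn}

Let $\cH$ be the monoid generated by the $h_{x,i}$. A \emph{brick} is a
set $h\Omega$ with $h\in\cH$. By (a), each $\omega\in\Omega$ has, for
each $x$, a unique \emph{$x$-address} $i_1i_2\dots$, defined by
$\omega\in h_{x,i_1}\cdots h_{x,i_k}\Omega$ for all $k$. The map
$h_{x,i}$ prefixes $i$ to the $x$-address, and by (b) it preserves the
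other addresses. So the bricks are the sets defined by prescribing
finite prefixes for finitely many addresses, and $h\Omega$ determines
$h$. A \emph{grid} is the partition of $\Omega$ according to the first
$k$ letters of finitely many given addresses. Every finite partition
into bricks is refined by a grid.

By (c), $\cH G$ is a monoid. A \emph{chart} is an injection
$c:\Omega\to\Omega$ such that $\Omega$ has a finite partition into
bricks $h\Omega$ with $ch\in\cH G$. Charts are closed under
composition, and the bijective ones form a group. For a nonempty finite
union of bricks $U$, let $V(U)$ be the group of bijective charts which
are the identity outside $U$.

\begin{exe}\label{exe:tbt}
Let $G$ act faithfully on $X$, and let $D=\{0,1\}$. Let $G$ act on
$\Omega=(D^\N)^X$ by permuting coordinates, and let $h_{x,i}$ prefix
$i$ to the coordinate at $x$. Then $V(\Omega)$ is the \emph{twisted
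Brin--Thompson group} $XV_G$ of \cite{BZ}.
\end{exe}

\begin{exe}
If $X$ is a point and $G$ is a self-similar group acting on
$\Omega=D^\N$, then $V(\Omega)$ is the R\"over--Nekrashevych group of
$G$. Finiteness properties of these groups are studied in
\cite{SWZ,LSW}.
\end{exe}

\begin{prop}\label{prop:V}
Consider a splitting system over $(G,X)$, a nonempty finite union of
bricks $U$, and $n\ge1$.
\begin{itemize}
\item[(1)] If $(G,X)$ satisfies $\Hn{n}$ over $R$, then $V(U)$ is of
type $\FP_n(R)$.
\item[(2)] If $X$ is finite and $G$ is finitely presented, then $V(U)$
is finitely presented.
\end{itemize}
\end{prop}

The proof uses the usual poset of expansions \cite{Bro,FMWZ,BZ}. The
difficulty in (1) is that a single edge of this poset may involve more
than $n$ elements of $X$, in which case $\Hn{n}$ says nothing about its
stabilizer. We get around this by showing that configurations involving
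$k$ elements of $X$ contribute to homology only in degrees $\ge k$.

\subsection{The poset of expansions}

To \emph{cut} a brick $h\Omega$ in direction $x$ is to replace it by
the $d$ bricks $hh_{x,i}\Omega$. A \emph{tree partition} of a brick is
a partition obtained by finitely many cuts; grids are examples. When a
brick $U'$ is cut in direction $x$, its intersection with another brick
$U''$ is empty, or lies in a single part, or is itself cut in direction
$x$. So a tree partition of $\Omega$ induces a tree partition of every
brick. In particular, if one tree partition refines another, it is
obtained from it by cuts.

A \emph{piece} is a coset $cG$ of a chart $c$, and its \emph{image} is
$c\Omega$. A \emph{splitting} of this piece is a set
$\{ch_{x,i}G:i\in D\}$ with $x\in X$. By (c), the splitting defined by
$cg$ and $x$ is the one defined by $c$ and $gx$. Let $\cP$ consist of
the nonempty finite sets of pieces with pairwise disjoint images. Write
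$v\le w$ if $w$ is obtained from $v$ by successively replacing pieces
with splittings of them.

Fix $v=\{c_1G,\dots,c_lG\}\in\cP$. Sending a tuple $(T_1,\dots,T_l)$ of
tree partitions of $\Omega$ to the set of pieces $c_jhG$ with
$h\Omega\in T_j$ identifies $\cP_{\ge v}$ with the set of such tuples,
ordered by refinement. Let $E$ be a finite subset of
$\{1,\dots,l\}\times X$, with fibres $E_j\subset X$. Define $v_E\ge v$
by taking for $T_j$ the partition according to the first letters of the
addresses indexed by $E_j$; it has $d^{|E_j|}$ parts. For $u\ge v$, let
$E(u)$ be the finite set of those $e$ with $v_{\{e\}}\le u$. Then
\[
v_E\le u\iff E\subset E(u),\qquad E(v_E)=E,
\]
and $E(u)\neq\emptyset$ if $u>v$.

Recall that two order-preserving maps $\phi,\psi$ with $\phi\le\psi$
are homotopic. The retraction in the next proof is the ``core'' map of
\cite{FMWZ,BZ}.

\begin{lem}\label{lem:interval}
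Let $v<w$. If $w=v_E$ for some $E$, then the open interval $(v,w)$
deformation retracts onto $\{v_{E'}:\emptyset\ne E'\subsetneq E\}$, a
sphere of dimension $|E|-2$. Otherwise $(v,w)$ is contractible.
\end{lem}

\begin{proof}
The map $u\mapsto v_{E(u)}\le u$ is an order-preserving retraction of
$(v,w)$ onto
\[
\{v_{E'}:\emptyset\ne E'\subset E(w),\ v_{E'}\ne w\}.
\]
If $v_{E(w)}\ne w$, this poset has a greatest element.
\end{proof}

\begin{lem}\label{lem:connect}
For each $q\ge-1$ there is an integer $\mu_q$ such that $\cP_{<w}$ is
$q$-connected whenever $|w|\ge\mu_q$.
\end{lem}

\begin{proof}
Any $d$ pieces $c_iG$ with disjoint images form a splitting of a piece
$cG$: choose $x$ and define $c$ by $ch_{x,i}=c_i$. So we can take
$\mu_{-1}=d$.

For $v<w$, put $\supp v=w-v$. If $v\le v'<w$, then
$\supp v'\subset\supp v$. For $w'\subset w$, the elements with support
in $w'$ form a copy of $\cP_{<w'}$. If $u$ and $v$ have disjoint
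supports, the mergings leading from $w$ to $u$ and to $v$ can be
performed together. This gives an element
\[
u\wedge v=(u-w)\cup(v-w)\cup(u\cap v\cap w),
\]
which lies below $u$ and $v$ and is order-preserving in $(u,v)$.

Let $q\ge0$, put $\mu_q=\mu_{q-1}+d^{q+1}+d$, and let $|w|\ge\mu_q$.
Consider the upward closed subposet
\[
Q=\{v<w:|\supp v|\le d^{q+1}\}.
\]
We build $\cP_{<w}$ from $Q$ by adding the remaining elements $v$ in
order of decreasing cardinality. Each one is attached as a cone on
$(v,w)$. If $w=v_E$, then
\[
d^{q+1}<|\supp v|=\sum_{E_j\ne\emptyset}d^{|E_j|}\le d^{|E|},
\]
so $|E|\ge q+2$. By Lemma \ref{lem:interval}, $(v,w)$ is always
$(q-1)$-connected. Hence every map from a sphere of dimension $\le q$
to $\cP_{<w}$ can be homotoped into the $q$-skeleton $Q^{(q)}$. It
suffices to show that the inclusion $Q^{(q)}\to\cP_{<w}$ is
null-homotopic.

Fix $u_0<w$ with $|\supp u_0|=d$. Let $Y\subset Q\times\cP_{<w}$ be the
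poset of pairs $(v,u)$ such that $\supp u$ is disjoint from
$\supp v\cup\supp u_0$, and let $p:Y\to Q$ be the projection. The
inequalities
\[
v\ \ge\ v\wedge u\ \le\ u\ \ge\ u\wedge u_0\ \le\ u_0
\]
show that $p$ is null-homotopic as a map to $\cP_{<w}$. For $v\in Q$,
the map $(v',u)\mapsto(v,u)$ deformation retracts $p^{-1}(Q_{\le v})$
onto a copy of $\cP_{<w'}$, where $w'=w-(\supp v\cup\supp u_0)$. Since
$|w'|\ge\mu_{q-1}$, this is $(q-1)$-connected by induction. So we can
construct, skeleton by skeleton, a map $\theta:Q^{(q)}\to Y$ sending
each simplex with greatest vertex $v$ into $p^{-1}(Q_{\le v})$. Both
$p\theta$ and the inclusion send such a simplex into the cone
$Q_{\le v}$, so they are homotopic. As $p\theta$ is null-homotopic in
$\cP_{<w}$, we are done.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:V}]
Let $\cP(U)$ consist of those $v\in\cP$ whose images partition $U$.
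Each such $v$ lies below an element whose pieces have the form $hG$
with $h\in\cH$, hence below the element given by any fine enough grid
on $U$. So $\cP(U)$ is directed, and therefore contractible. It is
built from the subposet
\[
\Delta=\{v\in\cP(U):|v|\le\mu_n\}
\]
by coning off the $n$-connected complexes $\cP_{<w}$, in order of
increasing $|w|$. Hence $\Delta$ is $n$-connected.

The group $V(U)$ acts on $\Delta$ by composition. Given two $l$-tuples
of charts $(c_j)$ and $(c'_j)$ whose images partition $U$, there is a
unique $\gamma\in V(U)$ with $\gamma c_j=c_j'$ for all $j$. So $\Delta$
has finitely many orbits of vertices, and a vertex $v$ with $|v|=l$ has
stabilizer $G^l\rtimes\Sym(l)$. This stabilizer permutes the elements
$v_E$ through its natural action on $\{1,\dots,l\}\times X$.

(1) Let $\Delta_j$ be the subcomplex of chains $v_0<\dots<v_p$ with
$|v_p|-|v_0|\le j$. Then $\Delta_0$ is the vertex set. For $j\ge1$,
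deleting the first or last vertex of a chain in $\Delta_j$ gives a
chain in $\Delta_{j-1}$. Therefore
\[
H_k(\Delta_j,\Delta_{j-1})=
\bigoplus_{\substack{v<w\text{ in }\Delta\\|w|-|v|=j}}
\widetilde H_{k-2}\bigl((v,w)\bigr),
\]
where $\widetilde H_{-1}(\emptyset)=R$. By Lemma \ref{lem:interval},
the module $M_k=\bigoplus_{j\ge0}H_k(\Delta_j,\Delta_{j-1})$ is a
direct sum of copies of $R$, permuted by $V(U)$ and indexed by the
pairs $(v,v_E)$ in $\Delta$ with $|E|=k$.

Let $k\le n$. By $\Hn{n}$ there are finitely many orbits of such pairs.
The stabilizer of $(v,v_E)$ contains
$G_{E_1}\times\dots\times G_{E_l}$ with finite index. This subgroup
fixes every $v_{E'}$ with $E'\subset E$, so it acts trivially on the
corresponding copy of $R$. It is of type $\FP_{n-k}(R)$ because each
$|E_j|\le k$. Thus $M_k$ is of type $\FP_{n-k}$, and Lemma
\ref{lem:filtration} applies.

(2) If $X$ is finite, each vertex of $\Delta$ lies below finitely many
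others. So there are finitely many orbits of simplices, and each
simplex stabilizer has finite index in some $G^l\rtimes\Sym(l)$, hence
is finitely presented. Since $\Delta$ is simply connected, $V(U)$ is
finitely presented \cite[Proposition 3.1]{Bro}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tbt}]
Sufficiency for $\FP_n(R)$, and hence for $\F_1$, is Proposition
\ref{prop:V}(1). For $\F_n$ with $n\ge2$, we add Zaremsky's theorem
\cite[Theorem A]{Zar}: $XV_G$ is finitely presented if $G$ is finitely
presented, has finitely generated point stabilizers, and has finitely
many orbits on $X^2$.

Conversely, if $XV_G$ is finitely generated, then so is $\Z\wr_XG$
\cite[Theorem A]{BZ}, and $XV_G$ has a Lipschitz retraction onto a
subgroup isomorphic to $\Z\wr_XG$ \cite[Proposition 2.7 and its
proof]{Zar}. So $\Z\wr_XG$ inherits type $\FP_n(R)$ by Lemma
\ref{lem:coarse}, and type $\F_n$ by \cite{Alo}. Now apply Theorem
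\ref{thm:main}.
\end{proof}

\subsection{Infinitely presented stabilizers}

We now prove Theorem \ref{thm:example}. The use of integral affine
groups in Thompson-like groups goes back to Scott \cite{Sco}, and
Bestvina--Brady groups were used in this context in \cite{LSW}. What we
add is a twist by an outer automorphism. It makes the whole group
finitely presented, but is not seen by the germs at a fixed point.

Take a finite flag complex $\Sigma$ which is acyclic over $\Z$ but not
simply connected. Let $A$ be its right-angled Artin group, $t$ a
standard generator, and $B$ the kernel of the map $A\to\Z$ sending each
standard generator to $1$. By \cite{BB}, $B$ is of type $\FP_\infty$
and is not finitely presented. By \cite{HW}, we may view $A$ as a
subgroup of some $\mathrm{GL}_m(\Z)$.

The group $K=\Z^m\rtimes B$ is of type $\FP_\infty$. It acts faithfully
on $\Omega=\Z^m\times\Z$ by $(z,b)(\xi,\eta)=(z+b\xi,\eta)$. Put
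$D=\{0,1\}^m\sqcup\{+,-\}$ and
\[
h_i(\xi,\eta)=(2\xi+i,\,3\eta)\quad(i\in\{0,1\}^m),\qquad
h_\pm(\xi,\eta)=(t^{\pm1}\xi,\,3\eta\pm1).
\]
The images of these injections partition $\Omega$. For $g=(z,b)\in K$
and $i\in\{0,1\}^m$, write $z+bi=j+2z'$ with $j\in\{0,1\}^m$. Then
\begin{equation}\label{eq:sections}
gh_i=h_j\,(z',b),\qquad gh_\pm=h_\pm\,(t^{\mp1}gt^{\pm1}).
\end{equation}
So we have a splitting system over $K$ with a single direction. Let
$\Gamma=V(\Omega)$; it is of type $\FP_\infty$ by Proposition
\ref{prop:V}(1). The next three lemmas show that the action of $\Gamma$
on $\Omega$ has the properties stated in Theorem \ref{thm:example}.

With a single direction, any two bricks are nested or disjoint. So
every finite partition into bricks is a tree partition, and its number
of parts is $1$ modulo $d-1$. This yields the following extension
property.
\begin{itemize}
\item[(E)] Let $(c_1,\dots,c_k)$ and $(c_1',\dots,c_k')$ be tuples in
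$\cH K$, each having pairwise disjoint images which do not cover
$\Omega$. Then some $\gamma\in\Gamma$ satisfies $\gamma c_j=c_j'$ for
all $j$.
\end{itemize}
Indeed, after further cuts, the two complements are partitioned into
the same number of bricks.

Observe that $h_0(\xi,\eta)=(2\xi,3\eta)$ fixes the origin $0$ and
commutes with $B$, which is the stabilizer of $0$ in $K$.

\begin{lem}\label{lem:transitive}
Any distinct points $\omega_1,\dots,\omega_k$ of $\Omega$ can be
written $\omega_j=c_j(0)$, where the $c_j\in\cH K$ have pairwise
disjoint images which do not cover $\Omega$. Hence $\Gamma$ is
$k$-transitive for all $k$.
\end{lem}

\begin{proof}
Every point $(\xi,\eta)$ has the form $c(0)$ with $c\in\cH K$. If
$\eta=0$, take a translation. Otherwise the point is the image, under
some $h_i$ or $h_\pm$, of a point with smaller $|\eta|$, and we use
induction. Replacing $c$ by $ch_0^s$ keeps $c(0)$ and puts $c\Omega$
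inside $c(0)+(2^s\Z^m\times3^s\Z)$. Taking $s$ large gives the first
assertion, and the second follows by (E).
\end{proof}

The ascending HNN extensions in the next proof are modelled on the
description of stabilizers in Thompson's groups by Belk, Hyde and
Matucci \cite{BHM}.

\begin{lem}
The stabilizer in $\Gamma$ of a point is not finitely presented. The
stabilizer of any finite subset of $\Omega$ is of type $\FP_\infty$.
\end{lem}

\begin{proof}
Let $c\in\cH K$, and let $\gamma\in\Gamma$ fix $c(0)$. We claim that
there is a unique $(p,b)\in\Z\times B$ such that
\begin{equation}\label{eq:germ}
\gamma ch_0^s=ch_0^{s+p}\,b\qquad\text{for all large }s.
\end{equation}
The bricks containing $0$ are the sets $h_0^s\Omega$, so
$\gamma ch_0^s\in\cH K$ for large $s$. The images of these maps form a
strictly decreasing sequence of bricks containing $c(0)$. For large $s$
the image therefore lies in $c\Omega$, and equals $ch_0^{s'}\Omega$ for
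some $s'$. Two elements of $\cH K$ with the same image lie in the same
coset of $K$, so $\gamma ch_0^s=ch_0^{s'}b$ with $b\in K$. Evaluating at
$0$ gives $b\in B$. Since $b$ commutes with $h_0$, we obtain
\eqref{eq:germ}. Uniqueness follows by comparing images, and
\eqref{eq:germ} shows that $\gamma\mapsto(p,b)$ is a homomorphism.

For $c=1$, the map $\gamma\mapsto b$ retracts the stabilizer of $0$
onto $B$. So this stabilizer is not finitely presented, and by
transitivity no point stabilizer is.

Now let $\Lambda$ be the pointwise stabilizer of
$\{\omega_1,\dots,\omega_k\}$, and take $c_j$ as in Lemma
\ref{lem:transitive}. For $0\le l\le k$, put
\[
\Lambda_l=\{\gamma\in\Lambda:\gamma c_j\in c_jB\text{ for all }j>l\}.
\]
Then $\Lambda_k=\Lambda$ and $\Lambda_0\simeq B^k\times V(U)$, where
$U=\Omega-\bigcup_jc_j\Omega$. By Proposition \ref{prop:V}(1),
$\Lambda_0$ is of type $\FP_\infty$. Let $l\ge1$. By (E) there is
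$\tau\in\Gamma$ with $\tau c_l=c_lh_0$ and $\tau c_j=c_j$ for $j\ne l$.
Then $\tau\in\Lambda_l$, and for $s\ge0$
\[
\tau^s\Lambda_{l-1}\tau^{-s}=
\{\gamma\in\Lambda_l:\gamma c_lh_0^s\in c_lh_0^sB\}.
\]
These subgroups increase with $s$. Their union is the kernel of the
homomorphism $p:\Lambda_l\to\Z$ given by \eqref{eq:germ} for $c=c_l$,
and $p(\tau)=1$. So $\Lambda_l$ is an ascending HNN extension of
$\Lambda_{l-1}$. By induction, $\Lambda$ is of type $\FP_\infty$.
\end{proof}

\begin{lem}
The group $\Gamma$ is finitely presented, hence of type $\F_\infty$.
\end{lem}

\begin{proof}
Let $\tilde A$ be the right-angled Artin group of a maximal tree in
$\Sigma$, and let $\tilde B$ be the preimage of $B$ under
$\tilde A\to A$. Since a tree is simply connected, $\tilde B$ is
finitely presented \cite{BB}, and so is $\tilde K=\Z^m\rtimes\tilde B$.
The kernel $M$ of $\tilde A\to A$ is also the kernel of
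$\tilde K\to K$. It is the normal closure in $\tilde A$ of a finite set
$M_0$. Since $\tilde A=\tilde B\langle t\rangle$, it is the normal
closure in $\tilde B$ of the elements $t^krt^{-k}$, for $r\in M_0$ and
$k\in\Z$.

We lift the splitting system to $\tilde\Omega=\Omega\times\tilde A$. On
the last coordinate, let $(z,b)\in\tilde K$, $h_i$ and $h_\pm$ act by
left multiplication by $b$, $1$ and $t^{\pm1}$ respectively. The action
of $\tilde K$ is faithful, and \eqref{eq:sections} still holds. By
Proposition \ref{prop:V}(2), $\tilde\Gamma=V(\tilde\Omega)$ is finitely
presented. Forgetting the last coordinate defines a surjective
homomorphism $\tilde\Gamma\to\Gamma$. We show that its kernel is the
normal closure of a finite set.

For $1\ne h\in\cH$ and $g\in\tilde K$, let $\iota_h(g)\in\tilde\Gamma$
act as $hgh^{-1}$ on $h\tilde\Omega$ and trivially elsewhere. Property
(E) holds for $\tilde\Gamma$ as well, so the homomorphisms $\iota_h$
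are all conjugate in $\tilde\Gamma$. Let $\gamma$ be in the kernel, and
partition $\tilde\Omega$ into proper bricks $h\tilde\Omega$ such that
$\gamma h=h'g\in\cH\tilde K$. Projecting to $\Omega$ gives $h'=h$ and
$g\in M$. So the kernel is generated by the subgroups $\iota_h(M)$.

Let $\mathcal N$ be the normal closure of the finite set
$\iota_{h_+}(M_0\cup tM_0t^{-1})$. The set
\[
M'=\{r\in M:\iota_h(r)\in\mathcal N\}
\]
is a normal subgroup of $\tilde B$, and does not depend on $h\neq1$.
For $r\in M$, \eqref{eq:sections} gives
\[
\iota_h(r)=\iota_{hh_+}(t^{-1}rt)\;\iota_{hh_-}(trt^{-1})
\prod_{i\in\{0,1\}^m}\iota_{hh_i}(r).
\]
So if $M'$ contains $r$ and one of $t^{-1}rt$, $trt^{-1}$, then it
contains the other. By induction in both directions, $M'$ contains
$t^kM_0t^{-k}$ for all $k\in\Z$. Hence $M'=M$, and $\mathcal N$ is the
whole kernel.
\end{proof}

This completes the proof of Theorem \ref{thm:example}. By Theorems
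\ref{thm:main} and \ref{thm:tbt}, the simple group $\Omega V_\Gamma$ is
of type $\F_\infty$, as is $W\wr_\Omega\Gamma$ for every $W$ of type
$\F_\infty$, although the point stabilizers of $\Gamma$ are not
finitely presented.

\appendix

\section{A criterion for filtered complexes}

The following variant of \cite[Proposition 1.1]{Bro} replaces
hypotheses on the stabilizers of simplices by hypotheses on the
homology of a filtration.

\begin{lem}\label{lem:filtration}
Let $n\ge1$, and let a group $\Gamma$ act on an $(n-1)$-connected
simplicial complex $\Delta$. Let
$\emptyset=\Delta_{-1}\subset\Delta_0\subset\Delta_1\subset\cdots$ be
invariant subcomplexes with union $\Delta$. Suppose that, for
$0\le k\le n$, the $R\Gamma$-module
$\bigoplus_jH_k(\Delta_j,\Delta_{j-1})$ is of type $\FP_{n-k}$. Then
$\Gamma$ is of type $\FP_n(R)$.
\end{lem}

\begin{proof}
Call a non-negative chain complex of $R\Gamma$-modules \emph{good} if
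it is quasi-isomorphic to a non-negative complex of projective modules
which is finitely generated in degrees $\le n$. Suppose that
$0\to C'\to C\to C''\to0$ is exact, and that $C'$ and $C''$ are good,
with projective models $P'$ and $P''$. The connecting morphism is
represented by a chain map $P''\to P'$ of degree $-1$. Its cone has
terms $P'_k\oplus P_k''$ and is quasi-isomorphic to $C$. So good
complexes are closed under extensions.

A complex with no homology in degrees $\le n$ is good. So is a complex
whose only homology is a module of type $\FP_{n-k}$ in a degree
$k\le n$. By successive truncations, $C$ is good whenever $H_k(C)$ is
of type $\FP_{n-k}$ for all $k\le n$. This applies to each
$C_*(\Delta_j,\Delta_{j-1})$, so each $C_*(\Delta_j)$ is good.

The direct sums in the statement are finitely generated, so they have
finitely many nonzero terms. Hence, for large $j$, we have
$H_k(\Delta,\Delta_j)=0$ for all $k\le n$. It follows that
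$C_*(\Delta)$ is good. As $\Delta$ is $(n-1)$-connected, a projective
model gives an exact sequence $P_n\to\dots\to P_0\to R\to0$ with all
$P_k$ finitely generated and projective.
\end{proof}

\end{document}
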